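# A short proof of exponential decay for the Kukavica–Ożański fluid–structure model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kukavica and Ożański proved that small smooth solutions of the Navier–Stokes equations, coupled across a free interface to a damped wave equation, decay exponentially. We give a short proof. Three test functions show that, at each fixed time, the elastic and viscous stresses control each other and the pressure. The ordinary energy, with two correction terms, then satisfies $L'\le -2cL$. The proof uses no elliptic regularity theorem, no fractional Sobolev space and no renormalization of the displacement.

## 1. Introduction

### The model and the theorem

Let
$$\Omega=\mathbb T^2\times(0,2),\qquad \Omega_e=\mathbb T^2\times(0,1),\qquad \Omega_f=\mathbb T^2\times(1,2),\qquad \Gamma=\mathbb T^2\times\{1\}.$$
The unknowns are the elastic displacement $w$ in $\Omega_e$ and the Lagrangian velocity $v$ and pressure $q$ in $\Omega_f$. We write $(\nabla v)_{ij}=\partial_jv_i$ and take the divergence of a matrix row by row. In $\Omega_f$ put
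$$\xi=\int_0^t v\,ds,\qquad \eta=x+\xi,\qquad a=(\nabla\eta)^{-1},\qquad \sigma=(\nabla v)aa^T-qa^T .$$
For a fixed $\alpha>0$, the system (1.1)–(1.10) of [KO] is
$$
\begin{aligned}
&w_{tt}+\alpha w_t=\Delta w &&\text{in }\Omega_e,\\
&v_t=\operatorname{div}\sigma,\qquad \operatorname{tr}(a\nabla v)=0&&\text{in }\Omega_f,\\
&w_t=v,\qquad \partial_3w=\sigma e_3&&\text{on }\Gamma,\\
&w|_{x_3=0}=0,\qquad v|_{x_3=2}=0.
\end{aligned}\tag{1}
$$
In [KO] the displacement is measured from the initial configuration, so $w(0)=0$. We assume only that $w(0)=0$ on $\Gamma$. A *smooth solution* is smooth up to the boundary in each of the two slabs for $0\le t<T$, where $T\le\infty$.

Let $\|\cdot\|$ and $\|\cdot\|_k$ denote the $L^2$ and $H^k$ norms over the domain of the function concerned. The quantity studied in [KO] is
$$Y^2=\|v\|_3^2+\|v_t\|_1^2+\|v_{tt}\|^2+\|\overline w\|_3^2+\|w_t\|_2^2+\|w_{tt}\|_1^2+\|w_{ttt}\|^2,$$
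where $\overline w=w-x_3|\Omega_e|^{-1}\int_{\Omega_e}\partial_3w$. Since $\int_{\Omega_e}\partial_3w=\int_\Gamma w$, we have $\overline w(0)=w(0)$. We estimate the full norm
$$M=\|v\|_3+\|v_t\|_2+\|v_{tt}\|+\|q\|_2+\|q_t\|_1+\sum_{j=0}^3\|\partial_t^jw\|_{3-j}.$$

**Theorem.** *There are $\varepsilon,c,C>0$, depending only on $\alpha$ and the torus, such that every smooth solution of (1) on $[0,T)$ with $w(0)|_\Gamma=0$ and $Y(0)\le\varepsilon$ satisfies*
$$M(t)\le C\,Y(0)\,e^{-ct},\qquad 0\le t<T.$$

Since $Y$ is bounded by a constant multiple of $M$, this contains the main result, Theorem 1, of [KO]. The superlinear perturbations mentioned there are treated at the end of Section 4. Like that theorem, ours is an a priori estimate. The passage from it to global existence, for which [KO] refers to [IKLT2], is unchanged.

### Previous work

Local existence for coupled systems of this type goes back to Coutand and Shkoller [CS]. Ignatova, Kukavica, Lasiecka and Tuffaha proved small-data global existence and decay with an extra term $\beta w$ in the wave equation, first with boundary stabilization [IKLT1] and then without it [IKLT2]. Kukavica and Ożański [KO] treated (1), which has neither stabilizing term.

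Their method was adapted to an immersed body in [KO2], to curved domains containing a vacuum bubble in [IKO], and to a plate in [BKLM]. Coutand [C] proved global existence and convergence to flat-interface solutions without damping. To my knowledge, the proof in [KO] is the simplest existing proof of exponential decay for (1).

### What is new

The contribution is the proof. It rests on two observations.

1. **The two stresses are comparable at each fixed time.** Testing the equations with the even reflections of $w$ and $v$ across $\Gamma$ shows this (Lemma 1). Hence the ordinary dissipation controls every term of the ordinary energy except $\|\nabla w_{tt}\|^2$. One cross term recovers that exception.

2. **Conservation of volume controls the mean pressure at each fixed time.** The main obstacle described in [KO] is that the estimates of $\int_\Gamma w$ and $\int_\Gamma q$ require each other. The exact identity $\int_\Gamma a_{33}w_3=0$ makes $\int_\Gamma w_3$ quadratically small and breaks this circle.

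These observations replace the following parts of the earlier proof.

| In [KO] | Here |
|---|---|
| A second energy identity for each tangential derivative, with a test function depending on two times $\tau<t$ | One cross term, $\int\nabla w_t:\nabla w_{tt}$ |
| The renormalization $\overline w$, and special boundary estimates for terms containing the undifferentiated pressure | The volume identity |
| Regularity theorems for the Dirichlet and mixed Stokes problems and for the Laplacian, with fractional trace norms | Three test functions, then solving the equations for normal derivatives |
| Separate estimates of linear, nonlinear and commutator terms for the various derivatives | One product estimate for all derivatives except $\partial_t^2$ |
| An integral inequality with powers of $t-\tau$, and an ODE-type lemma | $L'\le-2cL$ |

The decay of $\|w\|_3$ and $\|q\|_2$ is a by-product. For global solutions it can also be extracted from [KO], where conservation of volume is used afterwards to identify the final state.

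Several ingredients are borrowed. The tangential derivatives and the integration by parts in time that removes $q_{tt}$ are as in [KO]. Comparing tangential energy and dissipation with full norms follows the scheme of Guo and Tice [GT] for surface waves. Adding a small cross term to the energy is classical for damped waves [HZ]. Observation 1 is related to Coutand's time-integrated bound for the horizontal derivatives of the interface displacement by the fluid dissipation [C]. For the plate model, the volume constraint is used to fix the pressure constant in [BKLM].

## 2. Preliminaries

Constants, including those implicit in $\lesssim$, depend only on $\alpha$ and the torus. We write $(\cdot,\cdot)_\Omega$, $(\cdot,\cdot)_e$ and $(\cdot,\cdot)_f$ for the $L^2$ products on $\Omega$, $\Omega_e$ and $\Omega_f$.

We use Poincaré's inequality, the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$, and their consequence
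$$\|f_1f_2\|_k\lesssim\|f_1\|_2\|f_2\|_k,\qquad k=0,1,2.\tag{2}$$
The only other analytic input is Bogovskiĭ's lemma [G, Theorem III.3.1]: *on a bounded Lipschitz domain, every $p\in L^2$ of mean zero equals $\operatorname{div}\psi$ for some $\psi\in H^1_0$ with $\|\psi\|_1\le C\|p\|$, where $C$ depends only on the domain.* We apply it to a period box of $\Omega_f$.

### The weak form

Let $U$ be the velocity on all of $\Omega$, equal to $w_t$ in $\Omega_e$ and to $v$ in $\Omega_f$. Define
$$\mathcal S=\{\partial_t^j\partial_1^k\partial_2^l:\ j+k+l\le2\},\qquad \mathcal S'=\mathcal S\setminus\{\partial_t^2\}.$$
Both sets contain the identity. Each $S\in\mathcal S$ can be applied to the boundary conditions in (1). In particular $SU\in H_0^1(\Omega)$.

Apply $S$ to the two evolution equations and integrate against $\varphi\in H_0^1(\Omega;\mathbb R^3)$. The terms on $\Gamma$ cancel, leaving
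$$(SU_t,\varphi)_\Omega+\alpha(Sw_t,\varphi)_e+(\nabla Sw,\nabla\varphi)_e+(S\sigma,\nabla\varphi)_f=0.\tag{3}$$

Define the kinetic energy, the energy and the dissipation by
$$K^2=\sum_{S\in\mathcal S}\|SU\|^2,\qquad E=K^2+\sum_{S\in\mathcal S}\|\nabla Sw\|^2,\qquad D=\sum_{S\in\mathcal S}\big(\alpha\|Sw_t\|^2+\|\nabla Sv\|^2\big).$$
The definitions, Poincaré's inequality and $\overline w(0)=w(0)$ give
$$K^2\le E\lesssim M^2,\qquad K^2\lesssim D,\qquad E(0)\lesssim Y(0)^2.\tag{4}$$

### The nonlinear terms

Until the final continuity argument, we work at a time at which
$$h:=\|\xi\|_3+\|v\|_3+\|v_t\|_1\le\delta.\tag{5}$$
Here $\delta\in(0,1]$ will be chosen later, and implicit constants do not depend on it.

Since $\partial_t\det\nabla\eta=\det\nabla\eta\,\operatorname{tr}(a\nabla v)=0$, we have $\det\nabla\eta=1$. Thus $a$ is the adjugate of $I+\nabla\xi$, and it satisfies Piola's identity $\sum_k\partial_ka_{ki}=0$.

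Let $b$ be either $a-I$ or $aa^T-I$. Then $b=P(\nabla\xi)$ for a polynomial $P$ with $P(0)=0$. With the derivatives of $P$ evaluated at $\nabla\xi$,
$$b_t=P'\nabla v,\qquad b_{tt}=P'\nabla v_t+P''(\nabla v,\nabla v),$$
$$b_{ttt}=P'\nabla v_{tt}+3P''(\nabla v,\nabla v_t)+P'''(\nabla v,\nabla v,\nabla v).$$
So (2) and (5) give
$$\|b\|_2+\|b_t\|_2+\|b_{tt}\|\lesssim\delta,\qquad \|b_{ttt}\|\lesssim\sqrt D.\tag{6}$$

Write $\sigma=\nabla v-qI+F$ and $\operatorname{div}v=g$, where
$$F=(\nabla v)(aa^T-I)-q(a-I)^T,\qquad g=-\operatorname{tr}\big((a-I)\nabla v\big).$$
By (2) and (6),
$$\|F\|_2+\|F_t\|_1+\|g\|_2+\|g_t\|_1\lesssim\delta M.\tag{7}$$
In particular, $\|SF\|+\|Sg\|\lesssim\delta M$ for every $S\in\mathcal S'$.

### Conservation of volume

We claim that
$$\Big|\int_\Gamma Sw_3\Big|\lesssim\delta M\qquad\text{for all }S\in\mathcal S'.\tag{8}$$
If $S$ contains a horizontal derivative, the integral vanishes. If $S=\partial_t$, it equals $\int_\Gamma v_3=-\int_{\Omega_f}g$, and (7) applies.

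It remains to treat $S=\mathrm{id}$. Piola's identity gives
$$\sum_k\partial_k\big((\eta_3-1)a_{k3}\big)=(\nabla\eta\,a)_{33}=1.$$
Integrate this over $\Omega_f$. On $\{x_3=2\}$ we have $\eta=x$, so $\eta_3-1=1$ and $a_{33}=\partial_1\eta_1\partial_2\eta_2-\partial_2\eta_1\partial_1\eta_2=1$. On $\Gamma$ we have $\eta_3-1=\xi_3=w_3$, because $w_t=v$ and $w(0)=0$ there. Hence $|\mathbb T^2|-\int_\Gamma a_{33}w_3=|\Omega_f|$, that is,
$$\int_\Gamma a_{33}w_3=0.$$
Therefore $|\int_\Gamma w_3|=|\int_\Gamma(1-a_{33})w_3|\lesssim\|a-I\|_{L^\infty}\|w\|_{L^\infty}\lesssim\delta M$. This proves (8).

## 3. Estimates at a fixed time

Put $r=K+\delta M$.

**Lemma 1 (comparison of stresses).** *Under (5), every $S\in\mathcal S'$ satisfies*
$$\|Sq\|+\|\nabla Sw\|\lesssim\|\nabla Sv\|+r,\qquad \|\nabla Sv\|\lesssim\|\nabla Sw\|+r.$$

*Proof.* If $S$ has order at most one, then $\|SU_t\|\le K$. Otherwise $S=\partial_iR$ with $i\in\{1,2\}$ and $R\in\mathcal S$ of order one. In that case $(SU_t,\varphi)_\Omega=-(RU_t,\partial_i\varphi)_\Omega$ and $\|RU_t\|\le K$. In both cases, (3), (7) and Poincaré's inequality give
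$$\big|(\nabla Sw,\nabla\varphi)_e+(\nabla Sv,\nabla\varphi)_f-(Sq,\operatorname{div}\varphi)_f\big|\lesssim r\|\nabla\varphi\|\tag{9}$$
for all $\varphi\in H_0^1(\Omega;\mathbb R^3)$. We make three choices of $\varphi$.

*(a) The pressure.* Let $m$ be the mean of $Sq$ over $\Omega_f$. By Bogovskiĭ's lemma, there is $\psi\in H^1_0(\Omega_f)$ with $\operatorname{div}\psi=Sq-m$ and $\|\psi\|_1\lesssim\|Sq\|$. Extend $\psi$ by zero and take
$$\varphi=\psi-m\min(x_3,2-x_3)\,e_3.$$
Then $\operatorname{div}\varphi=Sq$ in $\Omega_f$, and $|m|+\|\nabla\varphi\|\lesssim\|Sq\|$. The elastic term in (9) is
$$(\nabla Sw,\nabla\varphi)_e=-m\int_{\Omega_e}\partial_3Sw_3=-m\int_\Gamma Sw_3,$$
which is $O(r\|Sq\|)$ by (8). Thus (9) gives $\|Sq\|\lesssim\|\nabla Sv\|+r$.

*(b) The elastic stress.* Let $\varphi$ be $Sw$, extended to $\Omega$ by even reflection of each component across $\Gamma$. Then $\varphi\in H_0^1(\Omega)$ and $\|\nabla\varphi\|=\sqrt2\,\|\nabla Sw\|$. By (9) and (a),
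$$\|\nabla Sw\|\lesssim\|\nabla Sv\|+\|Sq\|+r\lesssim\|\nabla Sv\|+r.$$

*(c) The viscous stress.* Let $\varphi$ be $Sv$, extended in the same way. In $\Omega_f$ we have $\operatorname{div}\varphi=Sg$, and $\|Sg\|\lesssim r$. By (9) and (a),
$$\|\nabla Sv\|^2\lesssim(\|\nabla Sw\|+r)\|\nabla Sv\|+r\|Sq\|\lesssim(\|\nabla Sw\|+r)\|\nabla Sv\|+r^2.$$
Young's inequality completes the proof. ∎

**Lemma 2.** *If (5) holds with $\delta$ sufficiently small, then*
$$M^2\lesssim E\qquad\text{and}\qquad M^2\lesssim D+\|\nabla w_{tt}\|^2.$$

*Proof.* Set
$$Z=r+\|\nabla w_{tt}\|+\sum_{S\in\mathcal S'}\big(\|\nabla Sw\|+\|\nabla Sv\|+\|Sq\|\big).$$
By Lemma 1 and (4),
$$Z\lesssim\sqrt E+\delta M\qquad\text{and}\qquad Z\lesssim\sqrt D+\|\nabla w_{tt}\|+\delta M.$$
It therefore suffices to show $M\lesssim Z$ and absorb $\delta M$. We do this by solving the equations for the normal derivatives.

*The solid.* Consider a space-time derivative of $w$ of order at most three. If it contains $\partial_3$ at most once, it is $w$ itself, or $Sw_t$, or $\partial_kSw$, for some $S\in\mathcal S$ and $k\in\{1,2,3\}$. Its $L^2$ norm is then $\lesssim Z$, by Poincaré's inequality in the first case. The remaining derivatives reduce to these through
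$$\partial_3^2w=w_{tt}+\alpha w_t-\partial_1^2w-\partial_2^2w.$$

*The fluid.* Let $(u,p)$ be any smooth pair on $\overline{\Omega_f}$, and put $z=\Delta u-\nabla p$. Use, in this order, the identities
$$
\begin{aligned}
\partial_3^2u_3&=\partial_3\operatorname{div}u-\partial_3\partial_1u_1-\partial_3\partial_2u_2,\\
\partial_3p&=\Delta u_3-z_3,\\
\partial_3^2u_i&=z_i+\partial_ip-\partial_1^2u_i-\partial_2^2u_i\qquad(i=1,2).
\end{aligned}
$$
The triangle inequality gives
$$\|u\|_2+\|p\|_1\lesssim\|z\|+\|\operatorname{div}u\|_1+\sum_{Q\in\{\mathrm{id},\partial_1,\partial_2\}}\big(\|Qu\|_1+\|Qp\|\big).\tag{10}$$

Take $(u,p)=(Rv,Rq)$ with $R\in\{\mathrm{id},\partial_t,\partial_1,\partial_2,\partial_3\}$. Then $z=R(v_t-\operatorname{div}F)$ and $\operatorname{div}u=Rg$. By (7),
$$\|z\|+\|\operatorname{div}u\|_1\lesssim\|v_t\|_1+\|v_{tt}\|+\delta M\lesssim Z.$$
If $R\ne\partial_3$, each $QR$ belongs to $\mathcal S'$, so the sum in (10) is also $\lesssim Z$. Hence
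$$\|Rv\|_2+\|Rq\|_1\lesssim Z.$$
The cases $R=\mathrm{id},\partial_1,\partial_2$ of this bound control the sum in (10) for $R=\partial_3$. So the bound holds for all five operators $R$. Together with $\|v_{tt}\|\le K$, this proves $M\lesssim Z$. ∎

## 4. The Lyapunov functional

Differentiating $\operatorname{tr}(a\nabla v)=0$ twice in time gives
$$G:=\operatorname{tr}(a\nabla v_{tt})=-\operatorname{tr}(2a_t\nabla v_t+a_{tt}\nabla v).$$
By (2) and (6), $\|G\|\lesssim\delta M$. Our two corrections to the energy are
$$N=(q_t,G)_f,\qquad J=(\nabla w_t,\nabla w_{tt})_e,$$
and they satisfy
$$|N|\lesssim\delta M^2,\qquad |J|\le M^2.\tag{11}$$

**Lemma 3.** *There are $\kappa,C_1>0$, independent of $\delta$, such that if (5) holds with $\delta$ sufficiently small, then*
$$\big(\tfrac12E-N\big)'+D\le C_1\delta(M^2+D),\tag{12}$$
$$J'\ge\kappa M^2-C_1D.\tag{13}$$

*Proof of (12).* Take $\varphi=SU$ in (3) and sum over $S\in\mathcal S$:
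$$\tfrac12E'+D=\sum_{S\in\mathcal S}(\nabla Sv-S\sigma,\nabla Sv)_f.$$
For $S\in\mathcal S'$, the summand is $(Sq,Sg)_f-(SF,\nabla Sv)_f$. This is $O(\delta M^2)$ by (7), since $\|Sq\|+\|\nabla Sv\|\lesssim M$.

For $S=\partial_t^2$, write $\sigma_{tt}=\nabla v_{tt}-q_{tt}a^T+H$, where
$$H=\partial_t^2\big[(\nabla v)(aa^T-I)\big]-2q_ta_t^T-qa_{tt}^T.$$
By (2) and (6), $\|H\|\lesssim\delta(M+\sqrt D)$. The summand equals
$$(q_{tt},G)_f-(H,\nabla v_{tt})_f=N'-(q_t,G_t)_f-(H,\nabla v_{tt})_f.$$
The last term is $O(\delta(M^2+D))$. Finally,
$$G_t=-\operatorname{tr}(2a_t\nabla v_{tt}+3a_{tt}\nabla v_t+a_{ttt}\nabla v),$$
so (5) and (6) give
$$
\begin{aligned}
|(q_t,G_t)_f|&\lesssim\|q_t\|\,\|a_t\|_{L^\infty}\|\nabla v_{tt}\|+\|q_t\|_{L^4}\|a_{tt}\|\,\|\nabla v_t\|_{L^4}+\|q_t\|\,\|a_{ttt}\|\,\|\nabla v\|_{L^\infty}\\
&\lesssim\delta M(M+\sqrt D).
\end{aligned}
$$
This proves (12).

*Proof of (13).* We have $J'=\|\nabla w_{tt}\|^2+(\nabla w_t,\nabla w_{ttt})_e$. Using (3) with $S=\partial_t$ and $\varphi=U_{tt}$, we obtain
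$$J'=\|\nabla w_{tt}\|^2-\|U_{tt}\|^2-\alpha(w_{tt},w_{ttt})_e-(\sigma_t,\nabla v_{tt})_f.$$
The two middle terms are $O(K^2)$, hence $O(D)$. Also $\|\sigma_t\|\lesssim M$ by (7). By Lemma 2, $\|\nabla w_{tt}\|^2\ge2\kappa M^2-D$ for some $\kappa>0$. Thus
$$J'\ge2\kappa M^2-C\big(D+M\sqrt D\big),$$
and Young's inequality gives (13). ∎

**Proof of the Theorem.** Define
$$L=\tfrac12E-N-\lambda J.$$
By (11) and Lemma 2, $|J|\le C_2E$ and $|N|\le C_2\delta E$ for some constant $C_2$. First fix $\lambda>0$ with $C_1\lambda\le\frac12$ and $C_2\lambda\le\frac18$. Then fix $\delta$ so small that Lemmas 2 and 3 apply, $C_1\delta\le\frac12\min(1,\lambda\kappa)$, and $C_2\delta\le\frac18$.

Whenever (5) holds, we then have $E/4\le L\le E$. Moreover, Lemma 3 gives
$$L'\le-(1-C_1\lambda-C_1\delta)D-(\lambda\kappa-C_1\delta)M^2\le-\tfrac12\lambda\kappa M^2\le-2cL$$
for some $c>0$, where the last step uses $L\le E\lesssim M^2$.

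Suppose that (5) holds on $[0,t]$. Integrating, and using Lemma 2 and (4), we get
$$M(s)\le C\,Y(0)e^{-cs},\qquad 0\le s\le t.\tag{14}$$
Since $\xi=\int_0^tv\,ds$, it follows that
$$h(t)\le M(t)+\int_0^tM(s)\,ds\le C_3Y(0),$$
with a constant $C_3\ge2$ independent of $t$ and $T$.

Take $\varepsilon=\delta/(2C_3)$. If $Y(0)\le\varepsilon$, then $h(0)\le2Y(0)\le\delta/2$. At a first time $t<T$ with $h(t)=\delta$, the last display would give $h(t)\le\delta/2$, which is impossible. Since $h$ is continuous, (5) holds on all of $[0,T)$, and so does (14). ∎

**Superlinear perturbations.** The theorem also holds for
$$w_{tt}+\alpha w_t=\Delta w+\Phi(w),$$
where $\Phi$ is smooth, $\Phi(0)=0$ and $\Phi'(0)=0$. The constants then depend on $\Phi$ as well.

To see this, add $\|w\|_3+\|w_t\|_2$ to $h$. Under (5), the functions $w$, $\nabla w$, $w_t$ and $\Phi'(w)$ are $O(\delta)$ in $L^\infty$. By the chain rule, every space-time derivative of $\Phi(w)$ of order at most two is $O(\delta M)$ in $L^2$. Thus (3) gains a right-hand side of size $O(\delta M\|\varphi\|)$.

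This term is covered by the right-hand side of (9). In Lemma 3 it contributes $O(\delta MK)=O(\delta M\sqrt D)$, which is covered by the errors already present. In Lemma 2, the formula for $\partial_3^2w$ gains a term with $H^1$ norm $\|\Phi(w)\|_1\lesssim r$. Finally, the bounds $h(0)\le2Y(0)$ and $h(t)\le M(t)+\int_0^tM$ remain true, so the continuity argument is unchanged.

## References

[BKLM] M. Bukal, I. Kukavica, L. Li and B. Muha, *Exponential decay of solutions to a fluid-plate model with small initial data*, arXiv:2607.23756.

[C] D. Coutand, *Global existence and convergence near equilibrium for the moving interface problem between Navier–Stokes and the linear wave equation*, arXiv:2409.20468.

[CS] D. Coutand and S. Shkoller, *Motion of an elastic solid inside an incompressible viscous fluid*, Arch. Ration. Mech. Anal. 176 (2005), 25–102.

[G] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.

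[GT] Y. Guo and I. Tice, *Decay of viscous surface waves without surface tension*, arXiv:1011.5179.

[HZ] A. Haraux and E. Zuazua, *Decay estimates for some semilinear damped hyperbolic problems*, Arch. Ration. Mech. Anal. 100 (1988), 191–206.

[IKLT1] M. Ignatova, I. Kukavica, I. Lasiecka and A. Tuffaha, *On well-posedness and small data global existence for an interface damped free boundary fluid–structure model*, Nonlinearity 27 (2014), 467–499.

[IKLT2] M. Ignatova, I. Kukavica, I. Lasiecka and A. Tuffaha, *Small data global existence for a fluid-structure model*, Nonlinearity 30 (2017), 848–898.

[IKO] B. Ingimarson, I. Kukavica and W. S. Ożański, *Stabilization of an incompressible fluid-elastic structure system using a vacuum bubble*, arXiv:2601.13430.

[KO] I. Kukavica and W. S. Ożański, *Global well-posedness and exponential decay for a fluid-structure model with small data*, arXiv:2110.15284.

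[KO2] I. Kukavica and W. S. Ożański, *On a model of an elastic body fully immersed in a viscous incompressible fluid with small data*, arXiv:2208.14859.
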